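\documentclass[11pt]{amsart}

\title[Non-separable mean field games: a short proof]
{A short proof of existence for non-separable mean field games in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
Ambrose proved that the mean field games system on the torus, with a local and
non-separable Hamiltonian, has a classical solution for Sobolev data under a joint
smallness condition on the time horizon, the coupling and the data. We give a short
proof of this theorem. The density and the gradient of the value function are found by
a contraction in the supremum norm. Sobolev regularity then follows one derivative at a
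time, with no further use of smallness. The condition which the proof needs is explicit
and does not involve the Sobolev index. The same contraction gives uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The theory of mean field games, due to Lasry and Lions \cite{LL} and to Huang,
Malham\'e and Caines \cite{HMC}, describes equilibria among a very large number of
similar agents. On $Q=[0,T]\times\T^{d}$, the value function $u$ and the density of
agents $m$ satisfy
\begin{gather}
u_{t}+\Delta u+\varepsilon\HH(t,x,m,Du)=0,\label{uEq}\\
m_{t}-\Delta m+\varepsilon\dv\big(m\HH_{p}(t,x,m,Du)\big)=0,\label{mEq}\\
m(0,\cdot)=m_{0},\qquad u(T,\cdot)=u_{T}.\label{data}
\end{gather}
The parameter $\varepsilon>0$ measures the coupling. The Hamiltonian $\HH(t,x,q,p)$ is
a continuous function on $Q\times\R\times\R^{d}$, with no separability, convexity or
monotonicity assumed. The main theorem of Ambrose's paper \cite[Theorem 5]{A} provides a
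classical solution for $(m_{0},u_{T})\in H^{s-1}\times H^{s}$, under one smallness
condition involving $\varepsilon$, $T$ and the data. Its proof regularizes the data,
closes an energy estimate of top order along an iteration by bounding twelve separate
terms, and concludes by compactness.

Several other arguments are known for systems of this kind. The closest in its
conclusions is that of Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM} for
kinetic games. They treat the flux $m\HH_{p}$ as a single nonlinearity, as we will, and
they replace compactness by a contraction in Sobolev norms. This requires Lipschitz
estimates for composition operators in those norms, and the smallness condition again
depends on a Sobolev norm of the data. Cirant, Gianni and Mannucci \cite{CGM} obtain
short-time solutions by a contraction based on parabolic $W^{2,1}_{p}$ estimates, for
$m_{0}\in W^{2,\infty}$ bounded away from zero.

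We use the forward--backward Duhamel formula, which Ambrose applied to mean field games
in the Wiener algebra \cite{A16,A18}, following Duchon and Robert \cite{DR}. It was used
in H\"older spaces, for a separable model, by Cirant and Tonon \cite[Appendix A]{CT}.
Its form in the unknowns $(m,Du)$ appears in the work of Ambrose, Lopes Filho, Mazzucato
and Nussenzveig Lopes on nonlocal Hamiltonians \cite{ALMN}. Ersland and Jakobsen
\cite{EJ} use supremum bounds on Duhamel integrals for each of the two equations
separately.

The point of the present paper is that no Sobolev estimate has to be closed. In the
unknowns $(m,Du)$, both equations are heat equations forced by one derivative of a
pointwise function of the unknowns. They can therefore be solved by a contraction among
continuous functions. Once the solution is known to be bounded, the nonlinearity
preserves $L^{2}([0,T];H^{k})$ and the heat equation raises $k$ by one, so the
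regularity follows by induction. Solving in a weak norm and recovering regularity
afterwards is a standard device for semilinear parabolic equations
\cite[Chapter 15]{Taylor}, and both of our lemmas are classical. Our contribution is to
show that they give the whole of Ambrose's theorem, including its quantitative smallness
condition. No result of \cite{A} is used.

Section \ref{prelim} proves the two lemmas, and Section \ref{formulation} defines the
fixed point map. Section \ref{existence} proves existence and ends with Ambrose's
theorem, Theorem \ref{main}. Uniqueness is treated in Section \ref{uniqueness}, and
Section \ref{discussion} covers congestion and long time horizons.

\subsection{Function spaces and preliminaries}\label{prelim}

Let $\T^{d}=(\R/2\pi\mathbb{Z})^{d}$. We write $|\cdot|_{\infty}$ for the supremum norm,
and $\|f\|_{k}^{2}=\sum_{|\alpha|\leq k}\|\partial^{\alpha}f\|_{L^{2}}^{2}$ defines the
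norm of $H^{k}=H^{k}(\T^{d})$. We abbreviate $C([0,T];H^{k})$ and $L^{2}([0,T];H^{k})$
to $CH^{k}$ and $L^{2}H^{k}$. Two textbook inequalities are used. The first is the
Sobolev embedding $H^{k}\subset C^{j}$ for $k>j+d/2$. The second is the
Gagliardo--Nirenberg inequality (\cite{Nirenberg}; see also \cite[Chapter 13]{Taylor}):
for smooth $f$ on $\T^{d}$,
\begin{equation}\label{GN}
\|\partial^{\alpha}f\|_{L^{2j/|\alpha|}}
\leq C(d,j)\,|f|_{\infty}^{1-|\alpha|/j}\,\|f\|_{j}^{|\alpha|/j},
\qquad 1\leq|\alpha|\leq j.
\end{equation}
The following consequence is due to Moser \cite{Moser}.

\begin{lemma}\label{composition}
Let $B\subset\R^{n}$ be a closed ball. Let $g\in C^{k}(\T^{d}\times\R^{n})$ have all
derivatives of orders $0,\dots,k$ bounded by $A$ on $\T^{d}\times B$. Then every
continuous $z\in H^{k}$ with values in $B$ satisfies
\[
\|g(\cdot,z)\|_{k}\leq C(d,n,k,B)\,A\,(1+\|z\|_{k}).
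\]
\end{lemma}

\begin{proof}
For smooth $z$, a derivative of $g(x,z(x))$ of order at most $k$ is a finite sum of
terms
\[
(\partial^{\beta}g)(x,z)\,
\partial^{\alpha_{1}}z_{i_{1}}\cdots\partial^{\alpha_{\ell}}z_{i_{\ell}},
\qquad |\beta|\leq k,\quad|\alpha_{r}|\geq1,\quad
j:=\textstyle\sum_{r}|\alpha_{r}|\leq k.
\]
If $\ell=0$, the term is bounded by $A$. Otherwise, H\"older's inequality with exponents
$2j/|\alpha_{r}|$ and \eqref{GN} bound its $L^{2}$ norm by
$CA|z|_{\infty}^{\ell-1}\|z\|_{j}$. For general $z$, apply this to its mollifications.
They take values in $B$, have no larger $H^{k}$ norm and converge uniformly, so the
bound passes to the limit by weak lower semicontinuity.
\end{proof}

In the next lemma, $\mathcal{D}$ is the gradient if $f$ is a scalar, and the divergence
if $f$ is a vector field.

\begin{lemma}\label{heat}
For $f$ continuous on $Q$, let
$If(t)=\int_{0}^{t}\mathcal{D}e^{(t-\tau)\Delta}f(\tau)\,d\tau$.
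\begin{enumerate}
\item[(a)] The function $If$ is continuous on $Q$, and
$|If|_{\infty}\leq\sqrt{2dT}\,|f|_{\infty}$.
\item[(b)] When $f\in L^{2}H^{k}$ and $y_{0}\in H^{k}$, the function
$y=e^{t\Delta}y_{0}+If$ belongs to $CH^{k}\cap L^{2}H^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $G_{\tau}(h)=(4\pi\tau)^{-d/2}e^{-|h|^{2}/4\tau}$, we have
\[
If(t,x)=\int_{0}^{t}\!\int_{\R^{d}}DG_{\tau}(h)\,f(t-\tau,x-h)\,dh\,d\tau,
\]
where the product is a dot product if $f$ is a vector field. Since $\int G_{\tau}=1$ and
$\int|h|^{2}G_{\tau}=2d\tau$, the Cauchy--Schwarz inequality gives
\[
\int_{\R^{d}}|DG_{\tau}|=\frac{1}{2\tau}\int_{\R^{d}}|h|\,G_{\tau}
\leq\sqrt{\frac{d}{2\tau}}.
\]
Integration in $\tau$ yields the bound, and dominated convergence yields continuity.

(b) Each Fourier coefficient $\hat y(t,\xi)$ solves
$\hat y_{t}+|\xi|^{2}\hat y=i\xi\hat f$. Hence
\[
\partial_{t}|\hat y|^{2}+2|\xi|^{2}|\hat y|^{2}\leq2|\xi||\hat y||\hat f|
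\leq|\xi|^{2}|\hat y|^{2}+|\hat f|^{2},
\]
and so
\[
|\hat y(t,\xi)|^{2}+|\xi|^{2}\int_{0}^{t}|\hat y(\tau,\xi)|^{2}\,d\tau
\leq|\hat y_{0}(\xi)|^{2}+\int_{0}^{T}|\hat f(\tau,\xi)|^{2}\,d\tau.
\]
The right-hand side is independent of $t$ and summable against $(1+|\xi|^{2})^{k}$. Thus
$Dy\in L^{2}H^{k}$, and the Fourier series of $y$ converges in $H^{k}$ uniformly in $t$,
which gives $y\in CH^{k}$.
\end{proof}

\section{Formulation and the Fixed Point Map}\label{formulation}

In this section we need only that $\HH$, $\HH_{p}$, $m_{0}$ and $Du_{T}$ are continuous.
Our unknown is the pair $z=(m,v)$, where $v$ stands for $Du$. The nonlinearity is the
pair
\[
N=(J,\HH),\qquad J(t,x,q,p)=q\,\HH_{p}(t,x,q,p).
\]
The norm of a pair is the larger of the Euclidean norms of its two entries. Square
brackets denote composition, as in $N[z](t,x)=N(t,x,z(t,x))$. The solution without
coupling is
\[
z^{0}(t)=\big(e^{t\Delta}m_{0},\ e^{(T-t)\Delta}Du_{T}\big).
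\]
Duhamel's formula, for \eqref{mEq} and for the gradient of \eqref{uEq}, reads
$z=\Phi z$, where
\[
\Phi z(t)=z^{0}(t)+\varepsilon\left(
-\int_{0}^{t}\dv e^{(t-\tau)\Delta}J[z](\tau)\,d\tau,\
\int_{t}^{T}De^{(\tau-t)\Delta}\HH[z](\tau)\,d\tau\right).
\]
Lemma \ref{heat} applies to the first entry, and to the second after the change of
variable $t\mapsto T-t$. Thus $\Phi$ maps $C(Q;\R^{1+d})$ to itself, and
\begin{equation}\label{basic}
\begin{aligned}
|\Phi z-z^{0}|_{\infty}&\leq\varepsilon\sqrt{2dT}\,|N[z]|_{\infty},\\
|\Phi z-\Phi\tilde z|_{\infty}&\leq\varepsilon\sqrt{2dT}\,|N[z]-N[\tilde z]|_{\infty}.
\end{aligned}
\end{equation}
Given a fixed point $z=(m,v)$, we define the continuous function
\begin{equation}\label{recover}
u(t)=e^{(T-t)\Delta}u_{T}+\varepsilon\int_{t}^{T}e^{(\tau-t)\Delta}\HH[z](\tau)\,d\tau.
\end{equation}
Taking Fourier coefficients shows that $Du=v$, and that \eqref{uEq} and \eqref{mEq} hold
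in the sense of distributions. The conditions \eqref{data} hold by construction.

We call a solution \emph{classical} if $u$, $Du$ and $m$ are continuous on $Q$, and
every derivative occurring in the equations exists and is continuous for $0<t<T$. For
the solution constructed below, these derivatives are also continuous up to $t=T$, and
those of $u$ up to $t=0$. This cannot be asked of $m$ at $t=0$, because the hypotheses
of \cite{A} allow $m_{0}\notin C^{2}$.

\section{Existence and Regularity of Solutions}\label{existence}

Fix an integer $s\geq\lceil\frac{d+5}{2}\rceil$, so that $H^{s-1}\subset C^{1}$ and
$H^{s}\subset C^{2}$. Let $\partial^{\beta}$ denote derivatives in $(x,q,p)$. The
regularity hypothesis of \cite{A} amounts to the following.

\medskip
\noindent{\bf(H1)} For $|\beta|\leq s+2$, the derivative $\partial^{\beta}\HH$ is
bounded on bounded subsets of $Q\times\R^{1+d}$.
\medskip

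Continuity of $\HH$ in $t$, which we assume throughout, is implicit in \cite{A}: if
$\HH=\HH(t)$ has a jump, there is no classical solution. Under {\bf(H1)}, the
derivatives of order at most $s+1$ are then jointly continuous, since each is a locally
uniform limit of difference quotients of a derivative of lower order.

We first work under the smallness condition suggested by \eqref{basic}.

\medskip
\noindent{\bf(H$_{\infty}$)} There are $\rho,L\geq0$ with $2d\varepsilon^{2}TL^{2}<1$
such that, for each $(t,x)\in Q$, the function $N(t,x,\cdot)$ is bounded by $L\rho$ and
is $L$-Lipschitz on the closed ball of radius $\rho$ about $z^{0}(t,x)$.

\begin{theorem}\label{supTheorem}
Let $m_{0}\in H^{s-1}$ be a probability density and let $u_{T}\in H^{s}$. Under
{\bf(H1)} and {\bf(H$_{\infty}$)}, the problem \eqref{uEq}--\eqref{data} has a classical
solution such that $m(t,\cdot)$ is a probability density for every $t$, and
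\begin{equation}\label{regularity}
m\in CH^{s-1}\cap L^{2}H^{s},\qquad u\in CH^{s}\cap L^{2}H^{s+1}.
\end{equation}
Moreover, $|(m,Du)-z^{0}|_{\infty}\leq\rho$.
\end{theorem}

\begin{proof}
\emph{Existence.} By \eqref{basic} and {\bf(H$_{\infty}$)}, the map $\Phi$ sends the
closed ball $\{|z-z^{0}|_{\infty}\leq\rho\}$ of $C(Q;\R^{1+d})$ to itself, and is a
contraction there. Let $z=(m,v)$ be its fixed point, and define $u$ by \eqref{recover}.

\emph{Regularity.} Since $z$ is bounded, Lemma \ref{composition} applies at each time
with a constant independent of $t$. Therefore
\begin{equation}\label{step}
z\in L^{2}H^{k}\quad\Longrightarrow\quad N[z]\in L^{2}H^{k},\qquad 0\leq k\leq s.
\end{equation}
If $z\in L^{2}H^{k}$ and $k\leq s-1$, then \eqref{step} and Lemma \ref{heat}(b) give
$z=\Phi z\in CH^{k}\cap L^{2}H^{k+1}$. Starting from $k=0$, we reach
$z\in CH^{s-1}\cap L^{2}H^{s}$. As $u$ is continuous and $Du=v$, this proves
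\eqref{regularity}.

In particular, $m(t_{0})\in H^{s}$ for almost every $t_{0}$, and $J[z]\in L^{2}H^{s}$ by
\eqref{step}. Restarting Duhamel's formula at such a $t_{0}$ and using Lemma
\ref{heat}(b) once more, we obtain $m\in C([t_{0},T];H^{s})$. By Sobolev embedding, $Dz$
is continuous on $Q$, and $D^{2}m$ is continuous for $t>0$. The equations now show that
$u_{t}$ is continuous on $Q$ and that $m_{t}$ is continuous for $t>0$. So the solution
is classical.

\emph{Mass and sign.} Integrating \eqref{mEq} over $\T^{d}$ shows that $\int m=1$ at all
times. The drift $b=\varepsilon\HH_{p}[z]$ has bounded divergence. Take
$\lambda>|\dv b|_{\infty}$ and $w=e^{-\lambda t}m$, so that
\[
w_{t}-\Delta w+b\cdot Dw+(\lambda+\dv b)\,w=0\qquad\text{for }0<t\leq T.
\]
A negative minimum of $w$ over $Q$ would occur at some $t>0$. There $w_{t}\leq0$,
$\Delta w\geq0$ and $Dw=0$, and the left-hand side would be negative. Hence $m\geq0$.
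\end{proof}

It remains to check that the smallness condition of \cite{A} implies
{\bf(H$_{\infty}$)}. Put $\bar m=(2\pi)^{-d}$, $\mu_{0}=m_{0}-\bar m$ and
$\sigma=\lceil\frac{d+1}{2}\rceil$. Let $F$ be any non-decreasing function such that
\begin{equation}\label{F}
|\partial^{\beta}\HH(t,x,\bar m+\nu(x),Dy(x))|
\leq F\big(\|\nu\|_{\sigma}^{2}+\|Dy\|_{\sigma}^{2}\big)
\end{equation}
for all $(t,x)\in Q$, $|\beta|\leq s+2$, $\nu\in H^{\sigma}$ and $y\in H^{\sigma+1}$.
Such an $F$ exists by {\bf(H1)} and Sobolev embedding. Ambrose's condition is the
following.

\medskip
\noindent{\bf(H2)} For some $\cS\geq4\|\mu_{0}\|_{s-1}^{2}+4\|Du_{T}\|_{s-1}^{2}$,
\[
c\,\varepsilon^{2}T\,F(2\cS)^{2}\,(1+T)(1+2\cS)^{s+2}\leq\cS.
\]

In \cite{A}, the number $c$ is an unspecified constant depending on $d$ and $s$. Here it
will depend only on $d$.

\begin{theorem}[{Ambrose \cite[Theorem 5]{A}}]\label{main}
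There is $c=c(d)>0$ with the following property. Let $T,\varepsilon>0$ and
$s\geq\lceil\frac{d+5}{2}\rceil$, let $m_{0}\in H^{s-1}$ be a probability density, and
let $u_{T}\in H^{s}$. Under {\bf(H1)} and {\bf(H2)}, the problem
\eqref{uEq}--\eqref{data} has a classical solution satisfying \eqref{regularity}, and
$m(t,\cdot)$ is a probability density for every $t\in[0,T]$. In particular, $(m,u)$ is
bounded in $H^{s-1}\times H^{s}$, and is continuous in time with values in
$H^{s'-1}\times H^{s'}$ for every $s'\in[0,s]$.
\end{theorem}

\begin{proof}
Let $\kappa=\|\cos x_{1}\|_{\sigma}$ and $\rho=\sqrt{\cS}/(2\kappa)$. Given $(t,a)\in Q$
and a pair $(q,p)$ of norm at most $\rho$, set
\[
\nu=e^{t\Delta}\mu_{0}+q\cos(x_{1}-a_{1}),\qquad
y=e^{(T-t)\Delta}u_{T}+\sum_{j=1}^{d}p_{j}\sin(x_{j}-a_{j}).
\]
Then $(\bar m+\nu(a),Dy(a))=z^{0}(t,a)+(q,p)$. The heat flow does not increase Sobolev
norms and $\sigma\leq s-1$, so both $\|\nu\|_{\sigma}$ and $\|Dy\|_{\sigma}$ are at most
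$\frac12\sqrt{\cS}+\kappa\rho=\sqrt{\cS}$. Thus, on each ball in {\bf(H$_{\infty}$)},
the derivatives of $\HH$ of orders $0$, $1$ and $2$ are bounded by $F(2\cS)$, by
\eqref{F}. The density variable is bounded there by $\bar m+C(d)\sqrt{\cS}$, by Sobolev
embedding. It follows that on these balls $N$ is bounded by $A$ and is $A$-Lipschitz,
where
\[
A=C_{1}(d)\,F(2\cS)\,(1+\sqrt{\cS}).
\]

If $\cS=0$, then {\bf(H2)} forces $A=0$, and we take $L=0$. If $\cS>0$, we take
$L=A(1+1/\rho)$. Then $L\geq A$ and $L\rho\geq A$, and {\bf(H2)} gives
\[
2d\varepsilon^{2}TL^{2}
\leq C_{2}(d)\,\varepsilon^{2}T\,F(2\cS)^{2}\,\frac{(1+2\cS)^{2}}{\cS}
\leq\frac{C_{2}(d)}{c}.
\]
With $c=2C_{2}(d)$, condition {\bf(H$_{\infty}$)} holds and Theorem \ref{supTheorem}
applies.
\end{proof}

\begin{remark}
The proof uses \eqref{F} only for $|\beta|\leq2$, and it allows $(1+2\cS)^{2}$ in place
of $(1+T)(1+2\cS)^{s+2}$. Continuity in time is stated in \cite{A} only for $s'<s$.
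Theorem \ref{supTheorem} also admits data with large Sobolev norms. For example, let
$\HH=q|p|^{4}$ and $\rho=|Du_{T}|_{\infty}\leq1$. One can take $L=C\rho^{2}$, with $C$
depending only on $|m_{0}|_{\infty}$. So, for any $\varepsilon$, $T$ and $m_{0}$, it
suffices that $|Du_{T}|_{\infty}$ be small.
\end{remark}

\section{Uniqueness}\label{uniqueness}

Short-time uniqueness goes back to lectures of Lions, who estimated $m$ in $L^{1}$ and
$Du$ in $L^{\infty}$; see \cite{BF} for an account and for extensions. In our setting it
follows from \eqref{basic}. Instead of {\bf(H1)}, we use only the following part of the
uniqueness hypothesis of \cite{A}.

\medskip
\noindent{\bf(H3)} The functions $\HH$ and $\HH_{p}$ are Lipschitz in $(q,p)$ on bounded
sets, uniformly in $(t,x)$.
\medskip

Then $N$ is continuous, and it has a finite Lipschitz constant $L(R)$ in $(q,p)$ on the
ball of radius $R$ about the origin.

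\begin{theorem}\label{unique}
Assume {\bf(H3)}. If $2d\varepsilon^{2}TL(R)^{2}<1$, then \eqref{uEq}--\eqref{data} has
at most one classical solution with $|(m,Du)|_{\infty}\leq R$.
\end{theorem}

\begin{proof}
The Fourier coefficients of a classical solution satisfy linear ordinary differential
equations. Solving them shows that $z=(m,Du)$ is a fixed point of $\Phi$ and that
\eqref{recover} holds. For two solutions, \eqref{basic} gives
$|z-\tilde z|_{\infty}\leq\varepsilon\sqrt{2dT}\,L(R)\,|z-\tilde z|_{\infty}$. Hence
$z=\tilde z$, and then $u=\tilde u$ by \eqref{recover}.
\end{proof}

\begin{remark}
In \cite[Theorem 6]{A}, the pair $(m-\bar m,Du)$ is bounded by $K$ in $H^{s-1}$, with
$s>2+d/2$, and the condition has the form $\varepsilon T\mathcal{G}(K)<1$. Theorem
\ref{unique} gives this with
$\mathcal{G}(K)=2d\max(1,\varepsilon)L(\bar m+CK)^{2}$, where $C$ is a Sobolev constant.
For large $\varepsilon$ this function depends on $\varepsilon$. So does the one in
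\cite{A}, whose proof bounds $\varepsilon^{2}$ by a multiple of $\varepsilon$.
\end{remark}

\section{Extensions and Discussion}\label{discussion}

\subsection{Hamiltonians with congestion}

Condition {\bf(H$_{\infty}$)} concerns only the values of $\HH$ near $z^{0}$.
Hamiltonians which are singular at $q=0$, such as those of \cite[Corollary 8]{A},
therefore need no new estimate.

\begin{corollary}
Let $\HH$ be defined and continuous for $q>0$, with the bounds of {\bf(H1)} on compact
subsets of that region. Let the data be as in Theorem \ref{supTheorem}, with
$m_{0}\geq\gamma>0$. If {\bf(H$_{\infty}$)} holds with $\rho<\gamma$, then the
conclusions of Theorem \ref{supTheorem} hold, and $m\geq\gamma-\rho$.
\end{corollary}

\begin{proof}
Since $e^{t\Delta}m_{0}\geq\gamma$, the balls in {\bf(H$_{\infty}$)} lie in
$\{q\geq\gamma-\rho\}$. Apply Theorem \ref{supTheorem} to $\chi(q)\HH$, where $\chi$ is
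smooth, vanishes for $q\leq(\gamma-\rho)/4$ and equals $1$ for $q\geq(\gamma-\rho)/2$.
The solution stays in these balls, near which $\chi=1$.
\end{proof}

\subsection{Final remarks}

Expansion in Fourier series gives
$|\mathcal{D}e^{t\Delta}f|_{\infty}\leq\sum_{\xi}|\xi|e^{-t|\xi|^{2}}|f|_{\infty}$, and
this sum is integrable over $t\geq1$. The factor $\sqrt{2dT}$ in Lemma \ref{heat}(a) can
thus be replaced by a constant depending only on $d$. Consequently $T$ may be replaced
by $\min(T,C(d))$ in {\bf(H$_{\infty}$)} and in Theorem \ref{unique}. When the bounds on
$\HH$ are uniform in time, one sufficiently weak coupling serves for all horizons.

We have considered a prescribed terminal value $u_{T}$, as in the main theorem of
\cite{A}. That paper also sketches an extension to terminal costs depending on
$m(T,\cdot)$, under a further smallness assumption, which is not treated here.

\begin{thebibliography}{99}

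\bibitem{A16} D.~M. Ambrose, \emph{Small strong solutions for time-dependent mean field
games with local coupling}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 589--594.

\bibitem{A18} D.~M. Ambrose, \emph{Strong solutions for time-dependent mean field games
with non-separable Hamiltonians}, J. Math. Pures Appl. \textbf{113} (2018), 141--154.

\bibitem{A} D.~M. Ambrose, \emph{Existence theory for non-separable mean field games in
Sobolev spaces}, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:1807.02223. Statement
numbers refer to the arXiv text.

\bibitem{AGM} D.~M. Ambrose, M. Griffin-Pickering and A.~R. M\'esz\'aros,
\emph{Kinetic-type mean field games with non-separable local Hamiltonians}, J. Lond.
Math. Soc. \textbf{111} (2025), e70202.

\bibitem{ALMN} D.~M. Ambrose, M.~C. Lopes Filho, A.~L. Mazzucato and H.~J. Nussenzveig
Lopes, \emph{Pseudomeasure distributions for nonseparable, nonlocal mean field games},
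arXiv:2512.11210.

\bibitem{BF} M. Bardi and M. Fischer, \emph{On non-uniqueness and uniqueness of
solutions in finite-horizon mean field games}, arXiv:1707.00628.

\bibitem{CGM} M. Cirant, R. Gianni and P. Mannucci, \emph{Short time existence for a
general backward-forward parabolic system arising from mean-field games},
arXiv:1806.08138.

\bibitem{CT} M. Cirant and D. Tonon, \emph{Time-dependent focusing mean-field games: the
sub-critical case}, arXiv:1704.04014.

\bibitem{DR} J. Duchon and R. Robert, \emph{Global vortex sheet solutions of Euler
equations in the plane}, J. Differential Equations \textbf{73} (1988), 215--224.

\bibitem{EJ} O. Ersland and E.~R. Jakobsen, \emph{On fractional and nonlocal parabolic
mean field games in the whole space}, arXiv:2003.12302.

\bibitem{HMC} M. Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population
stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty
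equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006), 221--251.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math.
\textbf{2} (2007), 229--260.

\bibitem{Moser} J. Moser, \emph{A rapidly convergent iteration method and non-linear
partial differential equations, I}, Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966),
265--315.

\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa \textbf{13} (1959), 115--162.

\bibitem{Taylor} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear
Equations}, 2nd ed., Springer, New York, 2011.

\end{thebibliography}

\end{document}
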